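\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{\bf{Theorem}}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\begin{document}
\title{Common finite coverings of shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two mixing shifts of finite type have a common finite covering, that is,
a common constant-to-one extension of finite type. A complete invariant is formed by the
entropy, the two ideals spanned by the Perron eigenvectors, and the inner product of these
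eigenvectors up to a rational factor. Every value of the invariant occurs.

\medskip

Nous d\'eterminons quand deux sous-d\'ecalages de type fini m\'elangeants admettent un
rev\^etement fini commun. L'entropie, les deux id\'eaux engendr\'es par les vecteurs propres
de Perron et le produit scalaire de ces vecteurs, \`a un facteur rationnel pr\`es, forment un
invariant complet. Toutes les valeurs de cet invariant sont atteintes.
\end{abstract}

\paragraph{Introduction.}
A classical way of comparing two shifts of finite type is to look for a third one which maps
onto both. Parry \cite{P} proved that two irreducible shifts of finite type have a common
finite-to-one extension if and only if their entropies agree. Adler and Marcus \cite{AM}
showed that for mixing shifts the two maps can be made one-to-one almost everywhere. If the
maps are required to be right closing, that is, injective on unstable sets, a second invariant
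appears. By a theorem of Boyle, Marcus and Trow \cite{BMT}, such an extension of two mixing
shifts exists exactly when they have the same entropy and the same ideal class. The same holds
for left closing maps, with another ideal class.

A factor map between irreducible shifts of finite type is both right and left closing if and
only if it is constant-to-one, if and only if it is a local homeomorphism (\cite{N}, see also
\cite{K}). We call such a map a \emph{covering}. The results above leave the question of
commensurability: which pairs of shifts have a common covering? We know of no earlier answer,
nor of a conjectured one. For finite graphs the corresponding question was settled by Leighton
\cite{L}, the invariant being the universal covering tree. But this tree is not preserved when
a shift is recoded, so it is not an invariant of the shift.

Let $A$ be an irreducible matrix of nonnegative integers, $X_A$ its edge shift and $\lambda>1$
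its spectral radius. Put $K=\Q(\lambda)\subset\R$ and $\OO=\Z[\lambda,\lambda^{-1}]$. Choose a
column vector $u$ and a row vector $v$, with positive entries in $K$, such that $Au=\lambda u$
and $vA=\lambda v$, and set
\[
I_A=\sum_a \OO u_a,\qquad J_A=\sum_a \OO v_a,\qquad c_A=vu .
\]
In general, a \emph{triple} $(I,J,c)$ consists of two nonzero finitely generated
$\OO$-submodules of $K$ and a positive element of $K$. We declare it \emph{equivalent} to
\[
(\alpha I,\ \beta J,\ r\alpha\beta c)\qquad
\text{for all positive } \alpha,\beta\in K \text{ and } r\in\Q .
\]
The equivalence class of $(I_A,J_A,c_A)$ does not depend on the choice of $u$ and $v$.

\paragraph{}
Our first theorem answers the question, and the second lists the commensurability classes.

\begin{theo}\label{T:A}
Let $A$ and $B$ be primitive matrices with spectral radii greater than $1$. The following are
equivalent.
\begin{enumerate}
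\item[(i)] Some irreducible shift of finite type covers both $X_A$ and $X_B$.
\item[(ii)] Some mixing shift of finite type covers both $X_A$ and $X_B$.
\item[(iii)] The matrices $A$ and $B$ have the same spectral radius and equivalent triples.
\end{enumerate}
\end{theo}

\begin{theo}\label{T:B}
Let $\lambda>1$ be a Perron number. Every triple is equivalent to the triple of a primitive
matrix with spectral radius $\lambda$. If $\lambda$ is an integer, all triples are equivalent.
Otherwise, for any fixed $I$ and $J$, the triples $(I,J,c)$ fall into infinitely many classes.
\end{theo}

Thus two shifts may have a common right closing extension and a common left closing extension,
and still have no common covering; we give an example with the entropy of the golden mean
shift. In the other direction, shift equivalent primitive matrices need not define conjugate
shifts \cite{KR}, but we shall see that these shifts always have a common mixing covering with
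the same degree over both. The periodic case reduces to Theorem~\ref{T:A}, as explained in the
final remark.

The necessity of (iii) is the easy half. The two ideal classes are those of \cite{BMT}, and
eigenvector arguments of the same kind were used by Boyle \cite{B} and Trow \cite{T} to
restrict the degrees of factor maps. For the sufficiency, we cut both shifts into rectangles
with a common list of side lengths and assemble the covering from pairs of rectangles of the
same shape (section 2). Building a finite covering from local pieces with balanced
multiplicities is the method of the proofs of Leighton's theorem (\cite{L}, \cite{BK},
\cite{W}); the version we need is in section 1. The difficulty is that the other eigenvalues
of $A$ and $B$ are unrelated, and they upset the balance. We remove their contribution by
averaging over several partitions, and then use Birkhoff's theorem on doubly stochastic
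matrices to turn the averages back into bijections.

\section{Preliminaries}
We fix notation, show that the triple is an invariant of coverings, and prove a gluing lemma
which will be used for both theorems. For Perron--Frobenius theory and the basic facts about
shifts of finite type, see \cite{LM}.

\paragraph{1.1. Edge shifts and coverings}
Graphs are finite and directed, and loops and multiple edges are allowed. The initial and
terminal vertices of a path $\gamma$ are $o(\gamma)$ and $t(\gamma)$, and its length is
$|\gamma|$. The edge shift $X_A$ is the space of bi-infinite paths in the graph $G_A$ with
adjacency matrix $A$, with the shift map $\sigma$. Every irreducible shift of finite type is
conjugate to some $X_A$ with $A$ irreducible, and it is mixing exactly when $A$ is primitive.

Let $X_a^+$ be the space of right-infinite paths starting at the vertex $a$, and $X_a^-$ the
space of left-infinite paths ending at $a$. Then $X_A=\coprod_a X_a^-\times X_a^+$. The
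eigenvectors $u$ and $v$ define measures $\mu$ and $\nu$ on these spaces: for a path $\gamma$
from $a$ to $b$,
\[
\mu(\gamma X_b^+)=\lambda^{-|\gamma|}u_b,\qquad \nu(X_a^-\gamma)=\lambda^{-|\gamma|}v_a .
\]
Clopen sets have $\mu$-measure in $I_A$ and $\nu$-measure in $J_A$, and the total mass of
$\nu\times\mu$ on $X_A$ is $c_A$.

\begin{defi}
Let $A$ and $C$ be irreducible. A covering $X_C\to X_A$ is a surjective local homeomorphism
commuting with the shifts.
\end{defi}

The number of preimages of a point is locally constant and shift invariant, hence constant.
It is the \emph{degree} of the covering.

\begin{prop}\label{P:inv}
Let $\pi:X_C\to X_A$ be a covering of degree $d$. Then $C$ and $A$ have the same spectral
radius, and the eigenvectors of $C$ can be chosen so that $(I_C,J_C,c_C)=(I_A,J_A,dc_A)$.
\end{prop}

\noindent\textit{Proof.}
Consider the graph whose vertices and edges are the paths of lengths $m$ and $m+1$ in $G_C$.
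If $u',v'$ are Perron eigenvectors of $C$, with eigenvalue $\lambda_C$, then
$\gamma\mapsto\lambda_C^{-m}u'_{t(\gamma)}$ and $\gamma\mapsto v'_{o(\gamma)}$ are Perron
eigenvectors of the new graph, and they give the same triple. Since $\pi$ is a sliding block
code, we may therefore assume that it is induced by a graph morphism $G_C\to G_A$.

For a vertex $b$ of $G_C$, the restriction of $\pi$ to $X_b^-\times X_b^+$ is then a product
of two maps $\pi_b^\pm:X_b^\pm\to X_{\pi(b)}^\pm$, and both are local homeomorphisms. For a
clopen set $O\subset X_b^+$, let $n_O(y)$ be the number of preimages of $y\in X^+_{\pi(b)}$
in $O$. This function is locally constant, so
\[
\hat\mu(O)=\int n_O\,d\mu
\]
belongs to $I_A$. Put $\hat u_b=\hat\mu(X_b^+)>0$. For a path $\gamma$ ending at $b$ we have
$\hat\mu(\gamma X_b^+)=\lambda^{-|\gamma|}\hat u_b$, and the additivity of $\hat\mu$ gives
$C\hat u=\lambda\hat u$. Hence $\lambda_C=\lambda$. Moreover $\hat\mu$ is the measure defined
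by $\hat u$, and with this eigenvector $I_C\subset I_A$.

Now take a nonempty clopen set $O$ on which $\pi_b^+$ is injective. Its image is open, so for
every vertex $a$ of $G_A$ it contains a cylinder $\gamma X_a^+$. The preimage of this cylinder
in $O$ is a clopen set of $\hat\mu$-measure $\lambda^{-|\gamma|}u_a$. Thus $u_a\in I_C$, and
$I_C=I_A$.

The maps $\pi_b^-$ give in the same way a left eigenvector $\hat v$ with $J_C=J_A$. Finally,
$\sum_b\hat v_b\hat u_b$ is the integral over $X_A$ of the number of preimages with respect to
$\nu\times\mu$, which is $dc_A$. \qed

\paragraph{1.2. Assembling a graph from stars}
Fix an integer $n\ge1$, a nonempty finite set $\mathcal T$ of \emph{vertex types}, and a finite
set $\mathcal E$ of \emph{edge types}, each edge type having a \emph{length} equal to $n$ or
$n+1$. A \emph{star} has a type in $\mathcal T$ and a finite set of at least two
\emph{half-edges}, each of which has a type in $\mathcal E$. A \emph{star system} consists of
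two finite lists of stars, called out-stars and in-stars.

\begin{defi}\label{D:bal}
A star system is balanced if the following conditions hold.
\begin{enumerate}
\item[(a)] There are as many out-stars as in-stars of each vertex type.
\item[(b)] Each edge type occurs as often in out-stars as in in-stars.
\item[(c)] There is a positive function $\omega$ on $\mathcal T\sqcup\mathcal E$ such that, for
every star of type $\tau$, the values of $\omega$ on its half-edges add up to $\omega(\tau)$.
\item[(d)] For all $\tau,\tau'\in\mathcal T$ and $m\in\{n,n+1\}$, some edge type of length $m$
occurs both in an out-star of type $\tau$ and in an in-star of type $\tau'$.
\end{enumerate}
\end{defi}

An \emph{assembly} is a graph obtained as follows. Match the out-stars bijectively with the
in-stars, respecting types; the matched pairs are the vertices. Match the half-edges of
out-stars bijectively with those of in-stars, respecting types; the matched pairs are the
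edges, directed from the out-star to the in-star. The \emph{subdivision} of an assembly is
obtained by replacing each edge of length $m$ by a path of $m$ edges.

\begin{lem}\label{L:glue}
The union of three copies of a balanced star system has an assembly whose subdivision has a
primitive adjacency matrix.
\end{lem}

\noindent\textit{Proof.}
By (d) with $\tau=\tau'$, we can form a vertex $w_0$ with a loop of length $n$ from two stars
of the first copy, and a vertex $w_1$ with a loop of length $n+1$ from two stars of the second
copy. By (a) and (b), these choices extend to an assembly. Take an extension with the least
possible number of connected components. Call \emph{ordinary} all vertices other than
$w_0,w_1$ and all edges other than the two chosen loops.

By (c), $\omega$ is a positive flow on the edges which is conserved at each vertex. So if no
edge leaves a set of vertices, no edge enters it. Hence every connected component is strongly
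connected.

Two ordinary edges of the same type lie in the same component. Indeed, deleting an edge does
not disconnect a strongly connected graph, so otherwise exchanging their terminal half-edges
would merge two components.

Two ordinary vertices of the same type also lie in the same component. Indeed, if a vertex of a
strongly connected graph is split into its in-star and its out-star, the whole graph can still
be reached from the out-star. So otherwise exchanging the two out-stars would merge two
components.

All stars of the third copy sit at ordinary vertices, and their half-edges belong to ordinary
edges. The last two paragraphs and (d) therefore show that all ordinary vertices lie in one
component. Each of $w_0,w_1$ has an ordinary outgoing edge, and the type of this edge occurs
in the third copy. Thus the assembly is strongly connected. Its subdivision has cycles of
lengths $n$ and $n+1$, so it is also aperiodic. \qed

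\section{Main results}
\paragraph{2.1.}
In Theorem~\ref{T:A}, (ii) clearly implies (i), and (i) implies (iii) by
Proposition~\ref{P:inv}. If (iii) holds, we can rescale the eigenvectors of $B$ so that the
ideals of $A$ and $B$ coincide and $c_B/c_A$ is rational. It remains to prove the following.

\begin{theo}\label{T:main}
Let $A$ and $B$ be primitive matrices with the same spectral radius $\lambda>1$. Suppose that
$I_A=I_B$, $J_A=J_B$ and $c_B/c_A\in\Q$. Then there are a primitive matrix $C$ and coverings
$X_C\to X_A$ and $X_C\to X_B$, whose degrees $d_A$ and $d_B$ satisfy $d_Ac_A=d_Bc_B$.
\end{theo}

The first lemma provides the side lengths of our rectangles. We write $\Tr$ for the trace from
$K$ to $\Q$.

\begin{lem}\label{L:frame}
Let $I\subset K$ be a nonzero $\OO$-module and $F$ a finite set of positive elements of $I$.
There are finitely many positive elements $p_i\in I$ and $\alpha_i\in K$ such that the linear
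forms $\varphi_i(x)=\Tr(\alpha_ix)$ take positive integer values on $F$ and satisfy
\[
\sum_i\varphi_i(x)\,p_i=x\qquad\text{for all }x\in K .
\]
\end{lem}

\noindent\textit{Proof.}
Let $d=[K:\Q]$. Choose a basis $b_1,\dots,b_d$ of a free abelian subgroup of $I$ of rank $d$
containing $F$, and let $b_i^*:K\to\Q$ be the coordinate forms. Extend all linear forms to
$K\otimes\R$, and let $\iota:K\otimes\R\to\R$ extend the inclusion of $K$ in $\R$. Let
$\varepsilon\in K\otimes\R$ be the idempotent belonging to this embedding. Then
$\iota(\varepsilon)=1$, and a rational form $\varphi=\Tr(\alpha\,\cdot)$ satisfies
$\varphi(\varepsilon)=\alpha$. So we look for forms which are integral on the $b_i$ and
positive on the finite set $F'=F\cup\{\varepsilon\}$.

Since $\iota>0$ on $F'$, a suitable large multiple $f$ of a rational approximation of $\iota$
is integral on the $b_i$ and satisfies $f>|b_i^*|$ on $F'$ for all $i$. For a positive
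$p\in I$, write $b_i=n_ip+\delta_i$ with $n_i\in\Z$ and $0<\delta_i\le p$, and put
$f_0=\sum n_ib_i^*$. Then $\iota=pf_0+\sum\delta_ib_i^*$, so $f_0\ge\iota/p-\sum|b_i^*|$. The
module $I$ has arbitrarily small positive elements, and we choose $p$ so small that $f_0>2df$
on $F'$. The identity
\[
x=(f_0-2df)(x)\,p+\sum_{i=1}^d(b_i^*+f)(x)\,\delta_i+f(x)\Big(2dp-\sum_{i=1}^d\delta_i\Big)
\]
has the required form. \qed

\medskip
Apply the lemma to $I_A=I_B$ and the entries of the right eigenvectors of both matrices, to get
$p_i,\alpha_i,\varphi_i$. Apply it to $J_A=J_B$ and the entries of both left eigenvectors, to
get $q_j,\beta_j$ and $\psi_j=\Tr(\beta_j\,\cdot)$. The indices $i$ and $j$ start at $1$ and
will be called \emph{labels}. The next two lemmas are stated for $A$, with $c=c_A$, and they
hold equally for $B$.

Let $E=\Tr(uv/c)$, the trace being applied to each entry of the square matrix $uv/c$. For an
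embedding $\theta:K\to\mathbb C$, the vectors $\theta(u)$ and $\theta(v)$ are eigenvectors of
$A$ for $\theta(\lambda)$. These eigenvalues are distinct, so $\theta(v)\theta'(u)=0$ when
$\theta\ne\theta'$. It follows that $E$ is a rational idempotent commuting with $A$, that
$Eu=u$ and $vE=v$, and that
\begin{equation}\label{E:trace}
\xi A^mE\eta=\Tr\big(\lambda^m(\xi u)(v\eta)/c\big)
\end{equation}
for all rational rows $\xi$, rational columns $\eta$ and $m\ge0$. Applying $\varphi_i$ and
$\psi_j$ to each entry, we also get
\begin{equation}\label{E:N}
E\varphi_i(u)=\varphi_i(u),\qquad \psi_j(v)E=\psi_j(v),\qquad
N_{ij}:=\psi_j(v)\varphi_i(u)=\Tr(\alpha_i\beta_jc)>0 .
\end{equation}

For a set $U$ of paths of length $k$ starting at $a$, let $[U]$ be the row vector counting them
by terminal vertex. We identify $U$ with the clopen subset of $X_a^+$ that it defines, so that
$\mu(U)=\lambda^{-k}[U]u$. For a set $S$ of paths of length $k$ ending at $a$, let $[S]$ be the
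column vector counting them by initial vertex. Then $\nu(S)=\lambda^{-k}v[S]$. Let $\chi_a$ be
the unit row vector at $a$.

\begin{lem}\label{L:part}
For every sufficiently divisible $D\geq1$, and then for all large $k$, there are partitions
$\mathcal P_{a,1},\dots,\mathcal P_{a,D}$ of the set of paths of length $k$ starting at each
vertex $a$, with labelled parts, such that:
\begin{enumerate}
\item[(a)] each $\mathcal P_{a,s}$ has exactly $\varphi_i(u_a)$ parts of label $i$, all of
$\mu$-measure $p_i$;
\item[(b)] the sum of $[U](1-E)$ over all parts $U$ of label $i$ in these $D$ partitions is
$D\chi_aA^k(1-E)$ if $i=1$, and zero otherwise.
\end{enumerate}
\end{lem}

\noindent\textit{Proof.}
It is enough to treat one vertex $a$. Make a list of labels $i_1,\dots,i_t$ in which each $i$
appears $\varphi_i(u_a)$ times and $i_1=1$. Then $\sum_hp_{i_h}=u_a$. Since $\lambda u=Au$, we
can choose $k_0$ such that each $\lambda^{k_0}p_i$ equals $\xi u$ for some integer row $\xi$.
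Consider the affine space $\mathcal A$ of tuples $(\xi_1,\dots,\xi_t)$ of rational rows with
\[
\xi_hu=\lambda^{k_0}p_{i_h}\quad(1\le h\le t),\qquad \sum_h\xi_h=\chi_aA^{k_0}.
\]
It contains an integer point $\xi$: choose $\xi_2,\dots,\xi_t$, and let the last equation
define $\xi_1$. As $Eu=u$, it also contains the point $\xi^*$ given by
\[
\xi_1^*=\xi_1E+\chi_aA^{k_0}(1-E),\qquad \xi_h^*=\xi_hE\quad(h\ge2).
\]
Suppose that $D(\xi^*-\xi)$ is integral. Then $\xi^*$ is the average of $D$ integer points of
$\mathcal A$, namely $\xi+D(\xi^*-\xi)$ and $D-1$ copies of $\xi$.

Let $\zeta$ be one of these $D$ points. Since $A$ is primitive, $\lambda^{-m}\zeta_hA^m$ tends
to the positive vector $(\zeta_hu)v/c$. So for large $k$ the integer rows $\zeta_hA^{k-k_0}$
are positive. Their sum is $\chi_aA^k$, which counts all paths of length $k$ starting at $a$.
We can therefore divide these paths into sets $U_1,\dots,U_t$ with $[U_h]=\zeta_hA^{k-k_0}$,
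and we give $U_h$ the label $i_h$. The $D$ partitions so obtained satisfy (a). They satisfy (b)
because $\xi_h^*(1-E)$ is $\chi_aA^{k_0}(1-E)$ for $h=1$ and zero for $h\geq2$. \qed

\medskip
Reversing time, we get partitions $\mathcal Q_{a,1},\dots,\mathcal Q_{a,D}$ of the paths of
length $k$ ending at $a$. Each has $\psi_j(v_a)$ parts of label $j$, of $\nu$-measure $q_j$,
and the transpose of (b) holds. We use the same $D$ and $k$ in both directions and for both
matrices. The parts of the $\mathcal P_{a,s}$ will be called \emph{future parts} at $a$, and
those of the $\mathcal Q_{a,s}$ \emph{past parts} at $a$. Parts with different indices $s$ are
regarded as distinct, even when they are equal as sets.

A path $\gamma$ of length at least $2k$ \emph{begins in} a future part $U$ if its first $k$
edges form an element of $U$. It \emph{ends in} a past part $S$ if its last $k$ edges form an
element of $S$. Let $g_i(\gamma)$ be the number of future parts of label $i$ in which $\gamma$
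begins, and $h_j(\gamma)$ the number of past parts of label $j$ in which it ends. Thus
\begin{equation}\label{E:D}
\sum_ig_i(\gamma)=\sum_jh_j(\gamma)=D .
\end{equation}

\begin{lem}\label{L:count}
Let $m\ge2k$ and put $T_{ij}(m)=\Tr(\lambda^mp_iq_j/c)$. If $U$ is a future part of label $i$
and $S$ is a past part of label $j'$, then for all labels $i'$ and $j$,
\begin{align*}
\sum_{|\gamma|=m,\ \gamma\text{ begins in }U}\varphi_{i'}(u_{t(\gamma)})\,h_{j'}(\gamma)
&=D\,N_{i'j'}\,T_{ij'}(m),\\
\sum_{|\gamma|=m,\ \gamma\text{ ends in }S}\psi_j(v_{o(\gamma)})\,g_i(\gamma)
&=D\,N_{ij}\,T_{ij'}(m).
\end{align*}
The right-hand sides are the same for $A$ and for $B$.
\end{lem}

\noindent\textit{Proof.}
The first sum equals $[U]A^{m-2k}\eta$, where
\[
\eta=\sum_b\varphi_{i'}(u_b)\sum_{S'}[S']
\]
and $S'$ runs over the past parts of label $j'$ at $b$. By the transpose of
Lemma~\ref{L:part}(b), the vector $(1-E)\eta$ is either zero or $D(1-E)A^k\varphi_{i'}(u)$, and
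the latter is zero by \eqref{E:N}. Hence $\eta=E\eta$. We have $[U]u=\lambda^kp_i$ and
\[
v\eta=\sum_b\varphi_{i'}(u_b)\,D\,\psi_{j'}(v_b)\,\lambda^kq_{j'}=DN_{i'j'}\lambda^kq_{j'} .
\]
The first formula now follows from \eqref{E:trace}, and the second is obtained by reversing
time. In passing from $A$ to $B$, the number $c$ is multiplied by a rational number $r$. This
multiplies each $N_{ij}$ by $r$ and divides each $T_{ij}(m)$ by $r$. \qed

\paragraph{}
\noindent\textit{Proof of Theorem~\ref{T:main}.}
Choose $n>2k$ such that all entries of $A^{n-2k}$ and $B^{n-2k}$ are at least $2$. Below, $m$
is $n$ or $n+1$, and $N_{ij}$ and $T_{ij}(m)$ are the numbers attached to $A$. They are
positive, by \eqref{E:N} and Lemma~\ref{L:count}. Objects attached to $B$ carry a bar. We shall
define a balanced star system.

\medskip
\noindent\emph{The types.}
A \emph{rectangle} of $A$ is a pair $\rho=(S,U)$ consisting of a past part and a future part at
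the same vertex. Its \emph{shape} is $(i,j)$, where $i$ is the label of $U$ and $j$ that of
$S$. An \emph{arrow} of $A$ is a triple $e=(S,\gamma,U)$, where $\gamma$ is a path of length
$n$ or $n+1$, $S$ is a past part at $o(\gamma)$ and $U$ is a future part at $t(\gamma)$. Its
\emph{shape} is $(j,m,i')$, where $j$ is the label of $S$, $m=|\gamma|$, and $i'$ is the label
of $U$.

A vertex type is a pair $(\rho,\bar\rho)$ of rectangles of $A$ and $B$ with the same shape
$(i,j)$, and we set $\omega(\rho,\bar\rho)=p_iq_j$. An edge type is a pair $(e,\bar e)$ of
arrows with the same shape $(j,m,i')$. Its length is $m$, and we set
$\omega(e,\bar e)=\lambda^{-m}p_{i'}q_j$.

For a rectangle $\rho=(S,U)$ and $1\le s\le D$, put
\begin{align*}
\Out(\rho,m,s)&=\{(S,\gamma,U'):\ |\gamma|=m,\ \gamma\text{ begins in }U,\
U'\in\mathcal P_{t(\gamma),s}\},\\
\In(\rho,m,s)&=\{(S',\gamma,U):\ |\gamma|=m,\ \gamma\text{ ends in }S,\
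S'\in\mathcal Q_{o(\gamma),s}\}.
\end{align*}
Both sets have at least two elements. The sets $\gamma U'$ coming from the first form a
partition of $U$, and the sets $S'\gamma$ coming from the second form a partition of $S$.

\medskip
\noindent\emph{The stars.}
Fix a vertex type $(\rho,\bar\rho)$ of shape $(i,j)$, a length $m$, and two indices
$s,\bar s$. Define a matrix $P$ on $\Out(\rho,m,s)\times\Out(\bar\rho,m,\bar s)$ as follows. If
$e$ and $\bar e$ have different shapes, then $P(e,\bar e)=0$. If both have shape $(j,m,i')$,
and their paths are $\gamma$ and $\bar\gamma$, then
\[
P(e,\bar e)=\sum_{j'}\frac{h_{j'}(\gamma)\,h_{j'}(\bar\gamma)}{D^2\,N_{i'j'}\,T_{ij'}(m)} .
\]
Each path $\bar\gamma$ occurring in $\Out(\bar\rho,m,\bar s)$ belongs to exactly
$\varphi_{i'}(\bar u_{t(\bar\gamma)})$ of its arrows of shape $(j,m,i')$. So
Lemma~\ref{L:count} for $B$ and \eqref{E:D} give
\[
\sum_{\bar e}P(e,\bar e)=\sum_{j'}\frac{h_{j'}(\gamma)}{D}=1 .
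\]
The column sums are $1$ by Lemma~\ref{L:count} for $A$. Thus $P$ is a square, rational, doubly
stochastic matrix. By Birkhoff's theorem \cite{Bi}, it is a convex combination of permutation
matrices, and the coefficients can be taken positive and rational. Fix such a combination. Each
permutation in it is supported on positive entries of $P$, so it is a set of edge types
$(e,\bar e)$. We regard this set as an out-star of type $(\rho,\bar\rho)$, and we give it a
\emph{mass} equal to its coefficient divided by $N_{ij}$. We do this for all
$(\rho,\bar\rho)$, $m$, $s$ and $\bar s$.

The in-stars are defined symmetrically. For a vertex type $(\rho,\bar\rho)$ of shape $(i',j')$,
we use the matrix on $\In(\rho,m,s)\times\In(\bar\rho,m,\bar s)$ whose entry at two arrows of
shape $(j,m,i')$ is
\[
Q(e,\bar e)=\sum_{i}\frac{g_i(\gamma)\,g_i(\bar\gamma)}{D^2\,N_{ij}\,T_{ij'}(m)},
\]
and whose entries at arrows of different shapes are zero. It is doubly stochastic by the second
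formula of Lemma~\ref{L:count}. The mass of an in-star is its coefficient divided by
$N_{i'j'}$.

Multiply all masses by a common denominator, and list each star that many times.

\medskip
\noindent\emph{The system is balanced.}
For a vertex type of shape $(i,j)$, the out-stars and the in-stars both have total mass
$2D^2/N_{ij}$. This gives condition (a) of Definition~\ref{D:bal}.

For (b), let $(e,\bar e)$ be an edge type of shape $(j,m,i')$, with $e=(S,\gamma,U')$ and
$\bar e=(\bar S,\bar\gamma,\bar U')$. Consider the matrices $P$ which have an entry at
$(e,\bar e)$. The indices $s,\bar s$ are determined by $U',\bar U'$. The rectangles are $(S,U)$
and $(\bar S,\bar U)$, where $U$ and $\bar U$ are any future parts with a common label in which
$\gamma$ and $\bar\gamma$ begin. There are $g_i(\gamma)g_i(\bar\gamma)$ such choices with label
$i$. So the total mass of the out-stars containing $(e,\bar e)$ is
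\[
\sum_{i,j'}\frac{g_i(\gamma)\,g_i(\bar\gamma)\,h_{j'}(\gamma)\,h_{j'}(\bar\gamma)}
{D^2\,N_{ij}\,N_{i'j'}\,T_{ij'}(m)} .
\]
Similarly, $h_{j'}(\gamma)h_{j'}(\bar\gamma)$ matrices $Q$ belonging to vertex types of shape
$(i',j')$ have an entry at $(e,\bar e)$. The total mass of the in-stars containing $(e,\bar e)$
is therefore the same sum.

Condition (c) holds because the sets $\gamma U'$ partition $U$ and the sets $S'\gamma$
partition $S$.

For (d), take two vertex types, with $A$-rectangles $(S,U)$ and $(S',U')$. By the choice of
$n$, there is a path $\gamma$ of length $m$ which begins in $U$ and ends in $S'$. Put
$e=(S,\gamma,U')$, and choose $\bar e$ in the same way. Then $(e,\bar e)$ is an edge type. It
is a positive entry of a matrix $P$ belonging to the first vertex type, and of a matrix $Q$
belonging to the second. Every positive entry occurs in one of the chosen permutations, which
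proves (d).

\medskip
\noindent\emph{The coverings.}
Let $W$ be the assembly given by Lemma~\ref{L:glue} and $G_C$ its subdivision, so that $C$ is
primitive. Send a vertex of $W$ of type $(\rho,\bar\rho)$ to the vertex of $G_A$ at which
$\rho$ lies, and send a subdivided edge of type $(e,\bar e)$ to the path of $e$. This graph
morphism induces a map $\pi:X_C\to X_A$.

Let $w$ be a vertex of $W$ with $A$-rectangle $(S,U)$. We claim that $\pi_w^+$ is a bijection
from $X_w^+$ onto $U$. The $A$-arrows of the edges leaving $w$ run exactly once through a set
$\Out((S,U),m,s)$. An edge with $A$-arrow $(S,\gamma,U')$ ends at a vertex whose $A$-rectangle
has future part $U'$, so the path of any following edge begins in $U'$. Hence an infinite path
starting with this edge is mapped into $\gamma U'$. These sets partition $U$. So for $x\in U$
there is exactly one possible first edge of a lift of $x$, and the remainder of $x$ lies in the
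future part of the next vertex. By induction, $x$ has exactly one lift.

In the same way $\pi_w^-$ is a bijection from $X_w^-$ onto $S$. By compactness, $\pi$ maps
$X_w^-\times X_w^+$ homeomorphically onto the clopen set $S\times U$. Every point of $X_C$ is
carried into some $X_w^-\times X_w^+$ by a power of the shift, so $\pi$ is a local
homeomorphism. Its image is clopen and shift invariant, hence equal to $X_A$. Thus $\pi$ is a
covering, and the $B$-arrows define a covering $X_C\to X_B$ for the same reasons.

Finally, for either covering, the eigenvectors constructed in the proof of
Proposition~\ref{P:inv} take the values $\hat u_w=p_i$ and $\hat v_w=q_j$ at a vertex $w$ of
shape $(i,j)$. They are therefore the same for both coverings, and
$d_Ac_A=\hat v\hat u=d_Bc_B$. \qed

\begin{cor}
If two primitive matrices $A$ and $B$ with spectral radius greater than $1$ are shift
equivalent, then some mixing shift of finite type covers $X_A$ and $X_B$ with equal degrees.
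\end{cor}

\noindent\textit{Proof.}
By definition, there are nonnegative integer matrices $R,R'$ and an integer $l\geq1$ with
$AR=RB$, $R'A=BR'$, $RR'=A^l$ and $R'R=B^l$. Given Perron eigenvectors $\bar u,\bar v$ of $B$,
take $u=R\bar u$ and $v=\lambda^{-l}\bar vR'$ for $A$. Then $R'u=\lambda^l\bar u$, $vR=\bar v$
and $vu=\bar v\bar u$. So the two triples are equal, and Theorem~\ref{T:main} applies. \qed

\paragraph{2.2.}
We turn to Theorem~\ref{T:B}. Let $\lambda>1$ be a Perron number, that is, an algebraic integer
which is larger than the absolute values of its other conjugates. For every positive $x\in K$,
we then have $\Tr(\lambda^mx)\to+\infty$ as $m\to\infty$.

\begin{theo}\label{T:real}
Every triple $(I,J,c)$ is equivalent to the triple of a primitive matrix with spectral radius
$\lambda$. For fixed $I$ and $J$, the triples $(I,J,c)$ fall into infinitely many classes if
$\lambda$ is irrational. If $\lambda$ is an integer, all triples are equivalent.
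\end{theo}

\noindent\textit{Proof.}
Choose a finitely generated $\Z[\lambda]$-module $M$ with $\OO M=I$. Apply Lemma~\ref{L:frame}
to $I$ and a $\Z$-basis of $M$ consisting of positive numbers. Then the $p_i$ generate $I$ over
$\OO$, and the $\varphi_i$ are integral on $M$. Choose $q_j,\beta_j,\psi_j$ for $J$ in the same
way. For large $m$ we have $\lambda^mp_i\in M$, and similarly for the $q_j$. Hence there is an
$n$ such that all the numbers $\varphi_{i'}(\lambda^mp_i)$ and $\psi_j(\lambda^mq_{j'})$, for
$m\in\{n,n+1\}$, are integers at least $2$. Multiplying $c$ by a power of $\lambda$ and by a
positive integer does not change the class of the triple. So we may also assume that the
numbers $N_{ij}=\Tr(\alpha_i\beta_jc)$ are positive integers.

Take the pairs $(i,j)$ as vertex types, and the triples $(j,m,i')$ with $m\in\{n,n+1\}$ as edge
types of length $m$. Put $\omega(i,j)=p_iq_j$ and $\omega(j,m,i')=\lambda^{-m}p_{i'}q_j$. For
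each $m$, take
\begin{itemize}
\item $N_{ij}$ out-stars of type $(i,j)$, each having $\varphi_{i'}(\lambda^mp_i)$ half-edges
of type $(j,m,i')$ for every $i'$;
\item $N_{i'j'}$ in-stars of type $(i',j')$, each having $\psi_j(\lambda^mq_{j'})$ half-edges
of type $(j,m,i')$ for every $j$.
\end{itemize}
Conditions (a) and (d) of Definition~\ref{D:bal} are clear, and (c) is the identity of
Lemma~\ref{L:frame}. That identity also gives $\sum_iN_{ij}p_i=\beta_jc$ and
$\sum_jN_{ij}q_j=\alpha_ic$. Therefore
\[
\sum_iN_{ij}\,\varphi_{i'}(\lambda^mp_i)=\Tr(\lambda^m\alpha_{i'}\beta_jc)
=\sum_{j'}N_{i'j'}\,\psi_j(\lambda^mq_{j'}),
\]
which is (b). Let $G_C$ be the primitive subdivision given by Lemma~\ref{L:glue}.

At a vertex of type $(i,j)$, put $u=p_i$ and $v=q_j$. At the $h$-th interior vertex of an edge
of type $(j,m,i')$, put $u=\lambda^{h-m}p_{i'}$ and $v=\lambda^{-h}q_j$. By (c), these are
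positive right and left eigenvectors of $C$ for $\lambda$. Their entries generate $I$ and $J$.
The product of $u$ and $v$ at each of the $m-1$ interior vertices of an edge is the value of
$\omega$ on this edge. At a vertex of the assembly, it is the sum of $\omega$ over the outgoing
edges. So an out-star of type $(i,j)$ with edges of length $m$ contributes $mp_iq_j$ to $c_C$,
and
\[
c_C=3(2n+1)\sum_{i,j}N_{ij}p_iq_j=3(2n+1)\,c\sum_j\beta_jq_j .
\]
The identity $\sum_j\Tr(\beta_jy)q_j=y$ and the linear independence of the embeddings of $K$
give $\sum_j\beta_jq_j=1$. This proves the first assertion.

Suppose that $\lambda$ is irrational, and let $c_1,\dots,c_t$ be positive elements of $K$.
Infinitely many rational primes split completely in $K$. Choose one, say $\ell$, such that
$\lambda$ and the $c_h$ are units at all primes of $K$ above $\ell$. There are at least two such
primes, so some positive $c\in K$ has different valuations at two of them. If $\alpha I=I$ and
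$\beta J=J$, then $\alpha^{\pm1}$ and $\beta^{\pm1}$ are integral over $\OO$, so $\alpha$ and
$\beta$ are units above $\ell$. For $r\in\Q^\times$, the number $r\alpha\beta c_h$ then has the
same valuation at all primes above $\ell$. Thus $(I,J,c)$ is equivalent to none of the
$(I,J,c_h)$, and there are infinitely many classes.

If $\lambda$ is an integer, then $K=\Q$ and $\OO$ is a principal ideal domain. So every triple
is equivalent to $(\OO,\OO,1)$. \qed

\medskip
\noindent\textit{Example.}
Let $G$ be a bouquet of cycles of lengths $m_1,\dots,m_t$. Its spectral radius is determined by
$\sum\lambda^{-m_h}=1$. If the eigenvectors are normalized to be $1$ at the common vertex, the
triple is $(\OO,\OO,\sum m_h\lambda^{-m_h})$. The bouquets with lengths $(1,2)$ and $(1,3,4)$
both have $\lambda=(1+\sqrt5)/2$, and the first presents the golden mean shift. Their values of
$c$ are $\sqrt5\,\lambda^{-1}$ and $5\lambda^{-2}$. The quotient of these numbers has norm
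$\pm5$, whereas a rational multiple of a unit of $\OO=\Z[\lambda]$ has norm plus or minus a
rational square. So the two mixing shifts have the same entropy and the same two ideal classes,
but no common covering.

\medskip
\noindent\textit{Remark.}
Let $X$ and $Y$ be irreducible shifts of finite type with positive entropy, and let $p$ be a
common multiple of their periods. Under $\sigma^p$, each of them splits into finitely many
mixing shifts of finite type, which are conjugate to one another. Let $X_0$ and $Y_0$ be such
components. If $Z$ covers $X$ and $Y$, then an irreducible component of $(Z,\sigma^p)$ covers a
component of each. Conversely, suppose that $\pi:Z_0\to X_0$ is a covering. Then
$(z,h)\mapsto\sigma^h\pi(z)$ is a covering of $X$ by the tower $Z_0\times\{0,\dots,p-1\}$ of
height $p$ over $Z_0$, and likewise for $Y$. Hence $X$ and $Y$ have a common irreducible
covering if and only if $X_0$ and $Y_0$ have the same entropy and equivalent triples.

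\end{document}
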